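# Unique Ergodicity and Mixing for the Stochastic Zakharov–Kuznetsov Equation with Localized Degenerate Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time statistics of the weakly damped Zakharov–Kuznetsov equation in a rectangle or a box, driven by noise that is white in time. We prove that two Brownian motions in dimension two, and three in dimension three, acting in an arbitrarily thin slab, produce a unique invariant measure. This measure attracts the law of every $L^2$ solution at a stretched exponential rate. The noise may have any amplitude and the damping may be arbitrarily weak. In dimension two the damping may also be confined to an arbitrarily thin slab. The underlying Hörmander-type theorem holds without damping.

**Keywords:** Zakharov–Kuznetsov equation, invariant measures, hypoellipticity, localized noise, unique continuation.

## 1 Introduction

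This article concerns the randomly forced Zakharov–Kuznetsov (ZK) equation

$$du+(\Delta u_x+cu_x+uu_x+a(x)u)\,dt=\sum_{j=0}^m h_j\,dW_j \tag{1.1}$$

in $\mathcal M=(0,1)_x\times I^\perp$, where $I^\perp=(-\pi/2,\pi/2)^d$, $d=1$ or $2$, and $c\in\mathbb R$. The boundary conditions are

$$u|_{\partial\mathcal M}=0,\qquad u_x|_{x=1}=0. \tag{1.2}$$

The ZK equation models ion-acoustic waves in a magnetized plasma [ZK]. The deterministic problem with the conditions (1.2) was studied in [STW]. Glatt-Holtz, Temam and Wang [GTW] added noise, and obtained martingale solutions for $d=1,2$ and pathwise uniqueness for $d=1$. They presented this as groundwork for a qualitative theory. The basic question of such a theory is whether the system forgets its initial state and settles into a single statistical equilibrium. We know of no earlier result on invariant measures for the stochastic ZK equation.

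More is known for the damped Korteweg–de Vries (KdV) equation. Invariant measures were constructed in [EKZ, TTY]. On the circle, Glatt-Holtz, Martinez and Richards [GMR] proved uniqueness when the number of forced modes is large in terms of the damping and the forcing, and exponential mixing when the damping is large. Chen, Xiang, Zhang and Zhao [CXZZ] proved exponential mixing for a localized noise that is bounded and has sufficiently many modes.

Mixing with a fixed small number of forced modes goes back to Hairer and Mattingly [HM]; see [KNS], and [CXZ, LL, LLS] for Schrödinger and wave equations. Mixing with spatially localized noise goes back to Shirikyan [Sh]. Localized white noise was treated recently for the Allen–Cahn and Navier–Stokes equations [LXZ1, LXZ2].

We prove unique ergodicity and mixing for (1.1) with a noise that is at once white in time, localized in space, and of rank $d+1$, whatever the size of the parameters (Theorem 2.1). Three points require new arguments.

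The first is the propagation of the noise. The nonlinearity is local, so the brackets that it forms with the noise never leave the forced slab, and there is no Fourier lattice along which to climb. We show by a Tauberian argument that an adjoint state which does not see the noise is independent of $x$ in the slab. A Carleman estimate valid for weak solutions then shows that it vanishes everywhere.

The second is dissipation at large amplitude. The classical decay results for localized damping are uniform only on bounded sets of data [MVZ], which is not enough for Gaussian noise. For $d=1$ we use the nonlinearity itself to show that a large solution must lose mass, wherever the damping is placed.

The third is that our bound on the growth of perturbations has no exponential moment. We compensate by making the contraction on a compact set arbitrarily strong. Only qualitative nondegeneracy is needed for this.

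We do not treat multiplicative noise or an additional deterministic force, and we do not obtain an exponential rate. The existence of an invariant measure when $a\equiv0$ also remains open. Already for KdV, the boundary dissipation vanishes on certain nonzero stationary solutions [DN].

Section 2 states the hypotheses and results. Section 3 constructs the flow. Since the uniqueness theorem of [GTW] is two-dimensional, we use a Strichartz estimate as a tool when $d=2$. Sections 4, 5 and 6 treat dissipation, hypoellipticity and mixing. The Appendix contains the Strichartz estimate, the unique continuation theorem and a lemma on hitting times.

## 2 Stochastic ZK equation

### 2.1 Functional and stochastic framework

We write $y=(y_1,\dots,y_d)$ for the transverse variable. Let $H=L^2(\mathcal M)$, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$, and let $V=H^1_0(\mathcal M)$, with norm $\|u\|=|\nabla u|$. Set $Aw=\Delta w_x+cw_x$ and

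$$\mathcal D=\{g\in H^3(\mathcal M)\cap V:\ g_x|_{x=1}=0\},\qquad \mathcal D^*=\{g\in H^3(\mathcal M)\cap V:\ g_x|_{x=0}=0\}.$$

Both spaces embed in $W^{1,\infty}(\mathcal M)$. For an interval $I\subset(0,1)$ let

$$X(I)=C(\bar I;H)\cap L^2(I;V)\cap L^4(I\times\mathcal M),\qquad Y(I)=L^{4/3}(I\times\mathcal M).$$

We omit $I$ when $I=(0,1)$. By Hölder's inequality,

$$\|pw_x\|_{Y(I)}\le\|p\|_{L^4(I\times\mathcal M)}\|w\|_{L^2(I;V)}. \tag{2.1}$$

The $W_j$ are independent standard Brownian motions, and $m\ge d$. Let $E$ be the space of continuous paths $\omega:[0,1]\to\mathbb R^{m+1}$ with $\omega(0)=0$, equipped with the supremum norm and the Wiener measure $\mathbb W$. Let $\mathcal H=E\cap H^1$ be the Cameron–Martin space. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

### 2.2 Conditions on the noise and the damping

Fix any interval $J=(x_1,x_2)$ with $0<x_1<x_2<1$, and put

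$$\theta_0(y)=\prod_{i=1}^d\cos y_i,\qquad \theta_i(y)=\theta_0(y)\sin y_i\quad(1\le i\le d).$$

These are the $d+1$ lowest Dirichlet modes of $I^\perp$.

**(N)** For $0\le j\le d$, $h_j=b(x)\theta_j(y)$. The function $b$ is zero outside $J$ and positive in $J$. On $\bar J$ it coincides with a function analytic near $\bar J$ that vanishes to order at least three at $x_1$ and $x_2$. Any further profiles $h_j$, $j>d$, are arbitrary elements of $\mathcal D$.

**(A1)** $0\le a\in L^\infty(0,1)$. Either $a$ is not a.e. constant on $J$, or it is a.e. constant on one of $(0,x_2)$ and $(x_1,1)$.

**(A2)** $a\ge a_0>0$ on a nonempty open interval $J_a$. If $d=2$, then $J_a=(0,1)$.

For example, one may take $m=d$ and $b=\lambda(x-x_1)^3(x_2-x)^3$ on $J$, with any $\lambda>0$. Every positive constant $a$ is allowed. For $d=1$ one may also take $a=a_0b$, or $a=a_0\mathbf 1_{J_a}$ for any interval $J_a$ that does not contain $J$.

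### 2.3 Definition of solutions and main results

We say that $w\in X(I)$ solves $w_t+Aw=F$, with the conditions (1.2), if

$$\tfrac d{dt}(w,g)=(w,Ag)+(F,g)\qquad\text{for all }g\in\mathcal D^*.$$

**Definition 2.1.** Given $u_0\in H$ and $\omega\in E$, put $z=\sum_j\omega_jh_j$. A function $u\in X$ is a solution if $v=u-z$ solves

$$v_t+Av=-Az-au-uu_x,\qquad v(0)=u_0. \tag{2.2}$$

The pathwise solution of (1.1)–(1.2) is obtained by taking for $\omega$ the increments of $W$ on successive unit intervals.

For $d=1$ the $L^4$ condition in $X$ follows from the other two. Proposition 3.1 shows that the solution exists, is unique, and depends continuously on $(u_0,\omega)$. It therefore defines a Feller semigroup $P_tG(u_0)=\mathbb E\,G(u(t))$ on $H$.

**Theorem 2.1.** *Let $d=1$ or $2$, and assume (N), (A1) and (A2). Then $P_t$ has exactly one invariant probability measure $\mu$ on $H$. There are $C,\kappa,\eta>0$ such that $\int e^{\eta|u|}\,d\mu<\infty$ and*

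$$\Big|P_tG(u_0)-\int G\,d\mu\Big|\le C\,e^{\eta|u_0|}\,e^{-\kappa t^{1/11}}\big(\sup|G|+\operatorname{Lip}G\big)$$

*for all $t\ge0$, all $u_0\in H$ and all bounded Lipschitz $G:H\to\mathbb R$. Every finite-dimensional orthogonal projection of $\mu$ has a Lebesgue density.*

We have not tried to optimize the exponent $1/11$. The next theorem allows $a\equiv0$, and so applies to the equation of [GTW] with the additive noise (N) and no deterministic force.

**Theorem 2.2.** *Let $d=1$ or $2$, and assume (N) and (A1). There is a set $E_0\subset E$ with $\mathbb W(E_0)=1$ such that, for every $u_0\in H$ and $\omega\in E_0$, the final values $w(1)$ of the solutions of*

$$w_t+Aw+aw+(uw)_x=\sum_jh_j\dot\gamma_j,\qquad w(0)=0,\qquad\gamma\in\mathcal H, \tag{2.3}$$

*are dense in $H$. For every $u_0$, each finite-dimensional orthogonal projection of $u(1)$ has a Lebesgue density.*

## 3 The stochastic flow

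### 3.1 Linear equations

**Lemma 3.1.** *For $w_0\in H$ and $F\in Y$, the problem $w_t+Aw=F$, $w(0)=w_0$ has a unique solution. It has a trace $w_x|_{x=0}$, and*

$$\|w\|_X+\|w_x|_{x=0}\|_{L^2((0,1)\times I^\perp)}\le C(|w_0|+\|F\|_Y).$$

*For $\rho=1$ or $\rho=1+x$, and for $\varphi\in H^3(\mathcal M)\cap V$,*

$$\frac d{dt}(\rho w,w)+\int_{x=0}w_x^2+\rho'\big(2|w_x|^2+\|w\|^2-c|w|^2\big)=2(F,\rho w), \tag{3.1}$$

$$\frac d{dt}(w,\varphi)=(w,A\varphi)-\int_{x=0}w_x\varphi_x+(F,\varphi). \tag{3.2}$$

**Proof.** Let $e_k$ be the Dirichlet eigenfunctions of $I^\perp$, with eigenvalues $|k|^2$. On the $k$-th mode, $A$ acts as $\partial_x^3+(c-|k|^2)\partial_x$ with the conditions $f(0)=f(1)=f'(1)=0$. This operator and its adjoint are accretive, so its negative generates a contraction semigroup on $L^2(0,1)$, as in [Ro]. Uniqueness follows mode by mode. We write $e^{-tA}$ for the direct sum of these semigroups.

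Suppose that $w_0$ and $F$ are finite sums of modes with smooth, compactly supported coefficients. Duhamel's formula then gives a classical solution, and (3.1) and (3.2) follow by integration by parts. Identity (3.1) bounds $\sup|w|^2+\int\|w\|^2$ and the squared norm of the trace by $C(|w_0|^2+\|F\|_Y\|w\|_{L^4})$. The $L^4$ norm is controlled by the inequality $\|w\|_{L^4(\mathcal M)}^4\le C|w|^2\|w\|^2$ if $d=1$, and by Proposition 7.1 if $d=2$. The general case follows by density. ∎

The reflection $(t,x)\mapsto(1-t,1-x)$ gives the same result for the backward problem $\phi_t+A\phi=F^*$, with $\phi|_{\partial\mathcal M}=0$ and $\phi_x|_{x=0}=0$. Its test functions lie in $\mathcal D$. The same approximation gives

$$\tfrac d{dt}(w,\phi)=(F,\phi)+(w,F^*). \tag{3.3}$$

**Lemma 3.2.** *For $p,q\in X$, the problem $w_t+Aw+aw+pw_x+q_xw=F$, $w(0)=w_0$ has a unique solution, and*

$$\|w\|_X\le\exp\big\{C(1+\|p\|_{L^4}^4+\|q\|^2_{L^2(0,1;V)})\big\}\,(|w_0|+\|F\|_Y).$$

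**Proof.** Cut $(0,1)$ into at most $C(1+\|p\|_{L^4}^4+\|q\|_{L^2V}^2)$ intervals on which the length and these two norms are small. On each of them, (2.1) and Lemma 3.1 give a contraction. ∎

Both lemmas hold on subintervals, with the same constants.

### 3.2 The nonlinear equation

**Proposition 3.1.** *For every $(u_0,\omega)\in H\times E$ there is a unique solution $u$. The quantity $\varrho=1+\sup_{[0,1]}|u|+\|\omega\|_E$ is bounded on bounded subsets of $H\times E$, and*

$$\int_0^1\|u\|^2dt\le C\varrho^{2d+2},\qquad\|u\|_{L^4}^4\le C\varrho^{10}. \tag{3.4}$$

*The map $S(u_0,\omega)=u(1)$ is smooth, and its derivatives are bounded on bounded sets. Put $\mathcal J=\partial_{u_0}S$ and $\Lambda(u_0,\omega)=C_1\varrho^{10}$, with $C_1$ large enough. Then $1+\|\mathcal J\|\le e^\Lambda$, and*

$$|S(u_0',\omega)-S(u_0,\omega)|\le e^\Lambda|u_0'-u_0|\quad\text{whenever }e^\Lambda|u_0'-u_0|\le1. \tag{3.5}$$

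**Proof.** For small $T$, Lemma 3.1 and (2.1) give a local solution by contraction in a small ball of $L^2(0,T;V)\cap L^4((0,T)\times\mathcal M)$.

If $u=v+z$ and $u'=v'+z'$ are two solutions and $\bar u=(u+u')/2$, then $w=v'-v$ solves

$$w_t+Aw+aw+(\bar uw)_x=-(A+a)(z'-z)-(\bar u(z'-z))_x.$$

On any $I=(t_0,t_1)$, Lemma 3.2 gives

$$\|w\|_{X(I)}+\|w_t+Aw\|_{Y(I)}\le C\big(|w(t_0)|+\sup_I\|z'-z\|_{H^3}\big), \tag{3.6}$$

where $C$ depends on $\|\bar u\|_{X(I)}$. This proves uniqueness.

Apply (3.1) to $v$. For $\rho=1$ we have $(uu_x,v)=\frac12(z_x,v^2)+(zz_x,v)$, and Gronwall's lemma bounds $\varrho$. For $\rho=1+x$, one integration by parts bounds the right side of (3.1) by

$$C\varrho^3+\tfrac23\int|v|^3\le\tfrac12\|v\|^2+C\varrho^{2d+2}.$$

Here we used $\int|v|^3\le C|v|^{(5-d)/2}\|v\|^{(d+1)/2}$. This gives the first bound in (3.4).

Next cut the interval of existence into at most $C\varrho^6$ pieces $I$ on which $\|u\|_{L^2(I;V)}$ is small. Lemma 3.1 gives $\|u\|_{L^4(I\times\mathcal M)}\le C\varrho+\frac12\|u\|_{L^4(I\times\mathcal M)}$, and the second bound follows. Thus $uu_x$ belongs to $Y$ up to the maximal time, and Lemma 3.1 allows the solution to be continued to $t=1$.

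Equation (2.2) is polynomial in $(v,u_0,\omega)$, and its linearization in $v$ is invertible by Lemma 3.2. The implicit function theorem gives smoothness, and differentiating the equation bounds the derivatives.

Finally let $z'=z$ and $L=\exp(C\varrho^{10})$. Lemma 3.2 with $p=q=u$ gives $\|\mathcal J\|\le L$. Taking $F=-ww_x$, it also gives

$$\|w\|_{X(0,t)}\le L\big(|w(0)|+\|w\|_{X(0,t)}^2\big).$$

If $8L^2|w(0)|\le1$, continuity in $t$ yields $\|w\|_X\le2L|w(0)|$. This proves (3.5). ∎

The restriction of $\partial_\omega S$ to $\mathcal H$ is the map $\mathcal R:\gamma\mapsto w(1)$ defined by (2.3). The corresponding adjoint problem is

$$\phi_t+A\phi+u\phi_x-a\phi=0,\qquad\phi|_{\partial\mathcal M}=\phi_x|_{x=0}=0,\qquad\phi(1)=\phi_1\in H. \tag{3.7}$$

It has a unique solution in $X$, by Lemma 3.2 and reflection.

### 3.3 Regularity in time and compactness

Write $D_\delta w=w(\cdot+\delta)-w$.

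**Lemma 3.3.** *If $w_t+Aw=F$ on $I=(t_0,t_1)$, then*

$$\|D_\delta w\|_{L^2(t_0,t_1-\delta;H)}\le C\delta^{1/3}\big(\|w\|_{X(I)}+\|F\|_{Y(I)}\big).$$

**Proof.** For $g\in V$, extend by zero, contract $\mathcal M$ slightly towards its centre, and mollify. This produces $g_\epsilon\in C_c^\infty(\mathcal M)$ with

$$|g-g_\epsilon|\le C\epsilon\|g\|,\qquad\|g_\epsilon\|_{H^2}\le C\epsilon^{-1}\|g\|,\qquad\|g_\epsilon\|_{L^4}\le C\|g\|_{L^4}.$$

Take $g=D_\delta w(t)$ and test the equation with $g_\epsilon$ on $(t,t+\delta)$:

$$|g|^2\le C\epsilon|g|\|g\|+C\epsilon^{-1}\|g\|\int_t^{t+\delta}\|w\|\,ds+C\|g\|_{L^4}\int_t^{t+\delta}\|F\|_{L^{4/3}}\,ds.$$

After integration in $t$,

$$\int|D_\delta w|^2dt\le C(\epsilon^2+\delta/\epsilon+\delta)\big(\|w\|_{X(I)}+\|F\|_{Y(I)}\big)^2.$$

Choose $\epsilon=\delta^{1/3}$. ∎

**Lemma 3.4.** *The operator $\mathcal J$ is compact. If $B\subset H$ is bounded and $\mathcal K\subset E$ is compact, then $S(B\times\mathcal K)$ is relatively compact.*

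**Proof.** Take a sequence in $B\times\mathcal K$ whose paths converge. The corresponding $v_n$ are bounded in $L^2(0,1;V)$. By Lemma 3.3 and the compactness criterion of [Si], they are relatively compact in $L^2(0,1;H)$. A subsequence therefore converges in $H$ at some time $t_0<1$, and hence at time $1$ by (3.6). The same argument, with Lemma 3.2, applies to $\mathcal J$. ∎

**Lemma 3.5.** *Let $\omega$ be Hölder continuous of order $1/3$, let $\phi$ solve (3.7), and let $I\Subset(0,1)$. Then $u\in L^\infty(I;L^4(\mathcal M))$ and, for small $\delta$,*

$$\|D_\delta v\|_{L^2(I;H)}+\|D_\delta\phi\|_{L^2(I;H)}\le C\delta^{2/3}.$$

**Proof.** Fix $t_0>0$ with $I\Subset(t_0,1-t_0)$. By Lemma 3.3 there is $t_\delta\in(0,t_0)$ with $|D_\delta v(t_\delta)|\le C\delta^{1/3}$. Apply (3.6) to $u'=u(\cdot+\delta)$, starting at $t_\delta$. On $(t_0,1-\delta)$ we obtain

$$\|D_\delta v\|_X+\|(\partial_t+A)D_\delta v\|_Y\le C\delta^{1/3}. \tag{3.8}$$

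In particular $\|D_\delta u\|_{L^4}\le C\delta^{1/3}$ there. Consecutive averages $2^k\int_t^{t+2^{-k}}u\,ds$ thus differ by $O(2^{k/4-k/3})$ in $L^4(\mathcal M)$, uniformly in $t\in I$. This proves the first claim.

Lemma 3.3, applied to $D_\delta v$, gives $\|D_\delta^2v\|_{L^2(I;H)}\le C\delta^{2/3}$. Iterate the identity $2D_\delta=D_{2\delta}-D_\delta^2$ until $2^n\delta$ reaches a fixed small size:

$$\|D_\delta v\|_{L^2(I;H)}\le C2^{-n}+C\sum_{k<n}2^{-k}(2^k\delta)^{2/3}\le C\delta^{2/3}.$$

The function $D_\delta\phi$ solves the equation in (3.7) with right side $-(D_\delta u)\phi_x(\cdot+\delta)$. This is $O(\delta^{1/3})$ in $Y(t_0,1-\delta)$ by (2.1). Starting from a suitable time near $1$, we obtain (3.8) for $\phi$ on $(t_0,1-t_0)$, and we conclude as for $v$. ∎

## 4 Dissipation

In this section we assume (A2). Put

$$\sigma^2=\sum_j|h_j|^2,\qquad\mathcal E=\int_{x=0}u_x^2+2(au,u).$$

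Expand $|u|^2=|v|^2+2(v,z)+|z|^2$. Use (3.1) for $v$, (3.2) with $\varphi=h_j$, the identity $2(Az,z)=\int_{x=0}z_x^2$, and Itô's product rule. The result is

$$|u(t)|^2+\int_0^t\mathcal E\,ds=|u_0|^2+\sigma^2t+M(t),\qquad M=2\sum_j\int(u,h_j)\,dW_j. \tag{4.1}$$

For $r=(1+|u|^2)^{1/2}$, Itô's formula then gives

$$r(t)\le r(0)+\int_0^t\frac{\sigma^2-\mathcal E}{2r}\,ds+N(t), \tag{4.2}$$

where $N=\int(2r)^{-1}dM$ satisfies $\langle N\rangle_t\le\sigma^2t$.

**Proposition 4.1.** *There are $\eta>0$ and $\gamma<1$ such that $\Phi(u)=\exp(\eta\sqrt{1+|u|^2})$ satisfies*

$$P_1\Phi\le\gamma\Phi+C,\qquad P_t\Phi\le C\Phi\quad(t\ge0).$$

**Proof.** Let $R=|u_0|$ be large. Consider the event $\Omega_R$ on which, throughout $[0,1]$,

$$r\le3R,\qquad|M|\le R^{3/2},\qquad|W|\le R^{1/2}.$$

By (4.2) and the martingale maximal inequality, $\mathbb P(\Omega_R)\to1$ as $R\to\infty$, uniformly in $u_0$. Let $\Theta$ be the time integral in (4.2) at $t=1$. We always have $\Theta\le\sigma^2/2$. We claim that $\Theta\le-\epsilon_1$ on $\Omega_R$ for large $R$, with $\epsilon_1>0$ independent of $R$.

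If $\inf|u|<R/2$, then (4.1) gives $\int_0^1\mathcal E\ge R^2/2$, and so $\Theta\le\sigma^2/2-R/12$. Assume from now on that $\inf|u|\ge R/2$. It suffices to prove

$$\int_0^1\mathcal E\,dt\ge\kappa R, \tag{4.3}$$

since then $\Theta\le\sigma^2/R-\kappa/6$. For $d=2$, (4.3) is immediate from (A2).

Let $d=1$. Choose $\zeta\in C^\infty[0,1]$ with $\zeta(0)=\zeta(1)=0$ and $\zeta'=1$ outside $J_a$. Then $\zeta'\ge1-Ca$. For $\varphi=\zeta(x)\cos y$, (3.2) gives

$$d(u,\varphi)=\Big[\tfrac12(u^2,\varphi_x)+(u,A\varphi-a\varphi)-\int_{x=0}u_x\varphi_x\Big]dt+d(z,\varphi).$$

Multiply by $\chi(t)=\sin^2\pi t$, integrate over $(0,1)$, and put $\mathcal I=\int_0^1\!\int_{\mathcal M}\chi u^2\cos y$. We have $|\varphi|+|A\varphi|\le C\cos y$ and $\chi+|\chi'|\le C\chi^{1/2}$. The terms linear in $u$ are therefore at most $C\mathcal I^{1/2}+C(\int\mathcal E)^{1/2}$. The quadratic term is at least $\frac12\mathcal I-C\int\mathcal E$. Hence

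$$\mathcal I\le C\Big(1+\int_0^1\mathcal E\,dt+R^{1/2}\Big). \tag{4.4}$$

The weight $\cos y$ degenerates at the walls, but the solution cannot concentrate too close to them. Indeed, Hölder's inequality, Hardy's inequality $\int u^2/\cos^2y\le C|u_y|^2$ and (3.4) give

$$\frac{R^2}8\le\int_0^1\chi|u|^2dt\le C\mathcal I^{2/3}\Big(\int_0^1\|u\|^2dt\Big)^{1/3}\le C\mathcal I^{2/3}R^{4/3}.$$

Thus $\mathcal I\ge\kappa R$, and (4.4) implies (4.3). The claim is proved.

By (4.2) and the bound $\mathbb Ee^{\lambda N(1)}\le e^{\lambda^2\sigma^2/2}$,

$$\frac{P_1\Phi(u_0)}{\Phi(u_0)}\le e^{-\eta\epsilon_1+\eta^2\sigma^2/2}+e^{\eta\sigma^2/2+\eta^2\sigma^2}\,\mathbb P(\Omega_R^c)^{1/2}.$$

For $\eta=\epsilon_1/\sigma^2$ and large $R$, the right side is at most some $\gamma<1$. Finally, (4.2) gives $P_t\Phi\le C\Phi$ for $t\le1$. Both assertions follow. ∎

Write $u_n=u(n)=S(u_{n-1},\omega_n)$, where the $\omega_n$ are independent with law $\mathbb W$. Let $\varrho_n$ be the value of $\varrho$ at the $n$-th step. Proposition 4.1 and (4.2) imply

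$$\mathbb P(\varrho_n>L)\le Ce^{-\kappa L}, \tag{4.5}$$

uniformly in $n$ and in $u_0$ in a bounded set.

**Proposition 4.2.** *For all $R,\delta>0$ there are an integer $n$ and an event of positive probability on which every solution with $|u_0|\le R$ satisfies $|u_n|\le\delta$.*

**Proof.** Let $S_0=S(\cdot,0)$. By (3.1), $|S_0u_0|\le|u_0|$. Equality forces $u=0$ on $(0,1)\times J_a\times I^\perp$. In that case Lemma 3.5 and Proposition 7.2, with $p=c+u$ and $q=a$, give $u_0=0$.

The closure of the image under $S_0$ of the ball $\{|u|\le R\}$ is compact by Lemma 3.4, and $S_0$ maps it into itself. On the part of this set where $|u|\ge\delta/2$, the function $|u|-|S_0u|$ has a positive minimum. So some iterate $S_0^n$ maps the ball into $\{|u|\le\delta/2\}$.

Since $S$ is Lipschitz on bounded sets, it suffices that $\omega_1,\dots,\omega_n$ be small in $E$. This has positive probability. ∎

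## 5 Propagation of the noise

Let $\delta_n=2^{-n}$. For a fixed interval $I\Subset(0,1)$ and a fixed $\beta\in\mathbb R^{m+1}$, the random variable $\delta_n^{-1/2}\int_I|\beta\cdot D_{\delta_n}W|\,dt$ has mean $\sqrt{2/\pi}\,|\beta||I|$. Its variance is $O(\delta_n)$, because increments over disjoint intervals are independent. Apply the Borel–Cantelli lemma for rational $I$ and $\beta$, and approximate continuous functions by step functions. We obtain a set $E_0$ of full measure, consisting of $1/3$-Hölder paths, on which

$$\lim_{n\to\infty}\delta_n^{-1/2}\int_I|\beta(t)\cdot D_{\delta_n}\omega(t)|\,dt=\sqrt{2/\pi}\int_I|\beta(t)|\,dt \tag{5.1}$$

for all $I\Subset(0,1)$ and all continuous $\beta$.

### 5.1 Brackets

The use of the roughness of the Brownian path to generate brackets for a non-adapted adjoint state comes from Mattingly and Pardoux [MP]. The following version needs only the regularity in Lemma 3.5.

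**Lemma 5.1.** *Let $\omega\in E_0$, let $\phi$ solve (3.7), and let $g\in\mathcal D$. If $(\phi(t),g)=0$ for all $t$, then $(\phi(t),(h_jg)_x)=0$ for all $t$ and $j$.*

**Proof.** Testing (3.7) with $g$ gives $\alpha(t)+\beta(t)\cdot\omega(t)=0$ for a.e. $t$, where

$$\alpha=(\phi,Ag+ag)+(\phi,(vg)_x),\qquad\beta_j=(\phi,(h_jg)_x).$$

The function $\beta$ is continuous. In the difference of the last term of $\alpha$ we can keep the $x$-derivative away from the increments:

$$D_\delta(\phi,(vg)_x)=\big(D_\delta\phi,(v(\cdot+\delta)g)_x\big)-(g\phi_x,D_\delta v).$$

Since $v,\phi\in L^2(0,1;V)$, Lemma 3.5 shows that $D_\delta\alpha$ and $D_\delta\beta$ are $O(\delta^{2/3})$ in $L^1(I)$. The same is then true of

$$\beta\cdot D_\delta\omega=-D_\delta\alpha-(D_\delta\beta)\cdot\omega(\cdot+\delta).$$

By (5.1), $\beta=0$. ∎

Define $b_0=b$ and $b_{n+1}=(bb_n)'$. Let $\mathcal B$ be the family of functions $b_n(x)\theta(y)^\alpha$, where $n\ge0$, $\theta=(\theta_0,\dots,\theta_d)$, and $\alpha$ is a multi-index of length $n+1$. Each $b_n$ vanishes to order at least three at the ends of $J$, so $\mathcal B\subset\mathcal D$. The family is generated from $h_0,\dots,h_d$ by the maps $g\mapsto(h_jg)_x$, $0\le j\le d$.

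**Lemma 5.2.** *If $\phi\in V$ is orthogonal to $\mathcal B$, then $\phi_x=0$ in $J\times I^\perp$.*

**Proof.** *Step 1: straightening the vector field.* Let $\mathsf x:\mathbb R\to J$ be a diffeomorphism solving $\mathsf x'=b(\mathsf x)$, and put $B(s)=b(\mathsf x(s))^2$. We claim that, for some $\epsilon>0$, $B$ extends holomorphically to

$$\{|\operatorname{Im}s|<2\epsilon(1+|\operatorname{Re}s|)\},\qquad\text{with }|B(s)|\le C(1+|s|)^{-2}. \tag{5.2}$$

Let $k\ge3$ be the order of the zero of $b$ at $x_2$. For large real $s_0$, the distance $l=x_2-\mathsf x(s_0)$ is comparable to $s_0^{-1/(k-1)}$. On the complex disc of radius $l$ about $\mathsf x(s_0)$ we have $|b|\le Cl^k$. By Cauchy's existence theorem, $\mathsf x$ extends to the disc $|s-s_0|<\kappa l^{1-k}$, whose radius is comparable to $s_0$. There $|B|\le Cl^{2k}\le Cs_0^{-2}$. The same argument applies near $-\infty$, and $B$ is analytic on $\mathbb R$. This proves (5.2).

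By (5.2), $B$ and $B''$ are integrable, so $\hat B\in L^1$. For $\xi>0$ we may move the contour in $\hat B(\xi)=\int e^{-i\xi s}B(s)\,ds$ to $s=t-i\epsilon|t|$. Hence $\hat B$ is analytic on $(0,\infty)$. It is continuous, $\hat B(0)>0$, and $\hat B(-\xi)=\overline{\hat B(\xi)}$. Therefore $\hat B\ne0$ almost everywhere.

*Step 2: a Tauberian argument.* Put

$$\psi(s,y)=\phi_x(\mathsf x(s),y)\,\mathsf x'(s)\,\theta_0(y)^2\in L^1(\mathbb R\times I^\perp).$$

Since $b_{n+1}=\partial_x(b\partial_x)^n(b^2)$, the hypothesis implies

$$\iint\psi(s,y)B^{(n)}(s)\,(p\cdot\theta(y))^n\,ds\,dy=0\qquad(n\ge0,\ p\in\mathbb R^{d+1}).$$

The function $\Xi(p)=\iint\psi(s,y)B(s+p\cdot\theta(y))\,ds\,dy$ is real analytic on $\mathbb R^{d+1}$ by (5.2), and its Taylor series at $0$ vanishes. Thus

$$0=2\pi\,\Xi(p)=\iint\hat B(\xi)\hat\psi(-\xi,y)\,e^{ip\cdot\xi\theta(y)}\,d\xi\,dy\qquad\text{for all }p.$$

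The map

$$(\xi,y)\mapsto\xi\theta(y)=\xi\theta_0(y)(1,\sin y_1,\dots,\sin y_d)$$

is a homeomorphism of $(\mathbb R\setminus\{0\})\times I^\perp$ onto its image. We have shown that the image under this map of the finite measure $\hat B(\xi)\hat\psi(-\xi,y)\,d\xi\,dy$ has zero Fourier transform. So the measure vanishes, and Step 1 gives $\psi=0$. ∎

### 5.2 Proof of Theorem 2.2

Let $\omega\in E_0$, let $\phi_1$ be orthogonal to the range of $\mathcal R$, and let $\phi$ solve (3.7). By (3.3),

$$0=(\mathcal R\gamma,\phi_1)=\sum_j\int_0^1(h_j,\phi)\,\dot\gamma_j\,dt\qquad(\gamma\in\mathcal H).$$

Hence $(\phi(t),h_j)=0$ for all $t$ and $j$. By Lemmas 5.1 and 5.2, $\phi$ coincides for $x\in J$ with a function $\phi^0(t,y)\in L^2(0,1;H^1_0(I^\perp))$. For $x\in J$, equation (3.7) reduces to $\phi^0_t=a(x)\phi^0$.

If $a$ is not constant on $J$, this forces $\phi^0=0$. Otherwise, by (A1), $a$ is constant on an interval $J'\supset J$ that ends at $0$ or $1$. Then $\phi-\phi^0$ solves the equation in (3.7) for $x\in J'$ and vanishes for $x\in J$. By Lemma 3.5 and Proposition 7.2, it vanishes for $x\in J'$. Taking the trace at the endpoint, where $\phi=0$, we again find $\phi^0=0$.

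So $\phi$ vanishes in the slab, and Proposition 7.2 gives $\phi=0$ in $(0,1)\times\mathcal M$. By continuity in time, $\phi_1=0$. The range of $\mathcal R$ is therefore dense.

For the last assertion we use the standard argument of Bouleau and Hirsch [BH]. Let $E_N\subset\mathcal H$ consist of the paths that are piecewise linear on the grid of mesh $2^{-N}$, and let $\Pi_N:E\to E_N$ be interpolation. On $\mathcal H$, $\Pi_N$ is the orthogonal projection. Under $\mathbb W$, $\Pi_N\omega$ is a standard Gaussian vector in $E_N$, independent of $\omega-\Pi_N\omega$.

Let $\pi$ be an orthogonal projection of finite rank in $H$. The open sets of paths on which $\pi\mathcal R|_{E_N}$ is onto cover $E_0$. On the $N$-th of these sets, $\pi S(u_0,\cdot)$ is a submersion along each translate of $E_N$. By Fubini's theorem, the preimage of a Lebesgue null set is $\mathbb W$-null. ∎

## 6 Mixing

We now assume (N), (A1) and (A2), and put $\beta=1/11$.

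### 6.1 Coupling over one step

The regularized inverse below is the one used in [HM]. Turning a control into a coupling by a finite-dimensional change of variables follows [Sh, KNS].

**Lemma 6.1.** *Let $K\subset H$ be compact and let $\Gamma>0$. There are a Borel set $\mathcal G\subset E$ with $\mathbb W(\mathcal G)\ge1/2$ and constants $\delta_1\in(0,1)$ and $C$ with the following property. Put*

$$\ell(u,\omega)=\Lambda(u,\omega)-\Gamma\,\mathbf 1_K(u)\mathbf 1_{\mathcal G}(\omega).$$

*Whenever $\delta=|u-u'|\le\delta_1$, there are a map $\Psi:E\to E$ and a random pair $(\omega,\omega')$ with both marginals equal to $\mathbb W$, depending measurably on $(u,u')$, such that*

*(i) $\mathbb P(\omega'\ne\Psi(\omega))\le C\delta$;*

*(ii) $|S(u',\Psi(\omega))-S(u,\omega)|\le e^{\ell(u,\omega)}\delta$ whenever the right side is at most $1$.*

**Proof.** If $u\notin K$, take $\Psi=\mathrm{id}$ and $\omega'=\omega$, and use (3.5). Now let $u\in K$. Define

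$$\mathcal R_N=\mathcal R\Pi_N,\qquad Q_N=(1+N\mathcal R_N\mathcal R_N^*)^{-1}.$$

The operators $Q_N$ decrease with $N$. They satisfy $0\le Q_N\le1$ and $\|Q_N\mathcal R_N\|\le N^{-1/2}$. For $\omega\in E_0$, Theorem 2.2 therefore shows that $Q_N\to0$ strongly. Since $\mathcal J$ is compact,

$$\|Q_N\mathcal J\|^2\le\|\mathcal J^*Q_N\mathcal J\|\downarrow0.$$

The last quantity is continuous in $u$, so by Dini's theorem it converges uniformly on $K$. Fix $N$ such that

$$\sup_{u\in K}\|Q_N\mathcal J\|\le\tfrac12e^{-\Gamma} \tag{6.1}$$

on a set of paths of measure at least $3/4$.

Choose $\chi_0\in C_c^\infty(E_N;[0,1])$ and $L>0$ such that

$$\chi(\omega)=\chi_0(\Pi_N\omega)\,\mathbf 1\{\|\omega-\Pi_N\omega\|_E\le L\}$$

equals $1$ with probability at least $3/4$. Let $\mathcal G$ be the set where (6.1) holds and $\chi=1$. Define

$$\Psi(\omega)=\omega-\chi(\omega)\,N\mathcal R_N^*Q_N\mathcal J(u'-u),$$

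with all operators evaluated at $(u,\omega)$.

The set $K\times\{\chi\ne0\}$ is bounded, so on it Taylor's formula gives

$$S(u',\Psi(\omega))-S(u,\omega)=\big[(1-\chi)\mathcal J+\chi Q_N\mathcal J\big](u'-u)+O(\delta^2).$$

For small $\delta_1$, this has norm at most $e^{-\Gamma}\delta$ on $\mathcal G$, and at most $(\|\mathcal J\|+1)\delta\le e^\Lambda\delta$ wherever $\chi\ne0$. Where $\chi=0$ we use (3.5). This proves (ii).

The map $\Psi$ preserves each translate of $E_N$. On it, $\Psi$ has the form $\xi\mapsto\xi+k(\xi)$, where $k$ is supported in a fixed ball and $\|k\|_{C^1}\le C\delta$. For small $\delta_1$ this is a diffeomorphism. The change of variables formula shows that $\Psi_*\mathbb W$ has a density $f=1+O(\delta)$ with respect to $\mathbb W$, jointly measurable in $(u,u',\omega)$.

Draw $\omega$ from $\mathbb W$, and set $\omega'=\Psi(\omega)$ with probability $\min(1,1/f(\Psi(\omega)))$. Otherwise draw $\omega'$ from the normalization of $(1-f)_+\mathbb W$. Then $\omega'$ has law $\mathbb W$, and (i) holds. ∎

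### 6.2 Contraction along a trajectory

Choose a compact set $\mathcal K\subset E$ with $\mathbb W(\mathcal K)\ge1/2$. Let $R_0$ be the number given by Lemma 7.1 for the function $\Phi$, and let $K$ be the closure of $S(\{\Phi\le R_0\}\times\mathcal K)$. This set is compact by Lemma 3.4. By Lemma 7.1, the first time $n\ge1$ at which $u_n\in K$ has an exponential moment, uniformly for $u_0$ in a bounded set.

**Lemma 6.2.** *There is $\Gamma>0$ such that, for any $\mathcal G$ with $\mathbb W(\mathcal G)\ge1/2$, the sums $\Sigma_n=\sum_{k=1}^n\ell(u_{k-1},\omega_k)$ satisfy*

$$\sup_{|u_0|\le1}\mathbb P(\Sigma_n>-n)\le Ce^{-\kappa n^\beta}.$$

**Proof.** Let $n_0=0$, and let $n_1<n_2<\cdots$ be the positive times at which the chain is in $K$. Put

$$Z_j=\sum_{n_{j-1}<k\le n_j}\Lambda(u_{k-1},\omega_k).$$

For $u_0\in K$ or $|u_0|\le1$, (4.5) gives

$$\mathbb P(Z_1>C_1L^{11})\le\mathbb P(n_1>L)+\sum_{k\le L}\mathbb P(\varrho_k>L)\le Ce^{-\kappa L}.$$

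By the strong Markov property, there is $\kappa_1>0$ such that the conditional expectation of $\exp(2\kappa_1Z_j^\beta)$, given the past up to time $n_{j-1}$, is uniformly bounded.

Let $\lambda=\kappa_1n^{\beta-1}$. Then $\lambda(Z_j\wedge n)\le\kappa_1Z_j^\beta$, so

$$e^{\lambda(Z_j\wedge n)}\le1+\lambda Z_je^{\kappa_1Z_j^\beta}.$$

The right side has conditional expectation at most $e^{C_2\lambda}$, with $C_2$ independent of $n$. Since $n_n\ge n$, Chebyshev's inequality gives

$$\mathbb P\Big(\sum_{k\le n}\Lambda(u_{k-1},\omega_k)>(C_2+1)n\Big)\le e^{-\lambda n}+\sum_{j\le n}\mathbb P(Z_j>n)\le Ce^{-\kappa n^\beta}.$$

The increments $n_j-n_{j-1}$ have bounded conditional exponential moments. Hence there is $p>0$ with $\mathbb P(n_{\lceil pn\rceil}\ge n)\le Ce^{-\kappa n}$. The events $\{\omega_{n_j+1}\in\mathcal G\}$, $j\ge1$, are independent and have probability at least $1/2$. Outside an event of probability $Ce^{-\kappa n}$, the term $-\Gamma$ therefore occurs at least $pn/4$ times in $\Sigma_n$.

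Neither $C_2$ nor $p$ depends on $\Gamma$ or $\mathcal G$. Take $\Gamma=4(C_2+2)/p$. ∎

### 6.3 Proof of Theorem 2.1

We use the renewal scheme of [KS, Chapter 3], with stretched exponential moments. Fix $K$ and $\Gamma$ as above, and take $\mathcal G$ and $\delta_1$ from Lemma 6.1. Let $\delta_0=\delta_2e^{-\ell_0}$, where $\ell_0\ge0$ and $\delta_2\le\delta_1$ are chosen below.

We construct two copies $(u_n,u_n')$ of the chain by alternating two phases. At every step, each of the two noises has law $\mathbb W$ conditionally on the past.

*Waiting phase.* Use the same noise for both copies until $|u_n|,|u_n'|\le\delta_0/2$. By Propositions 4.1 and 4.2 and Lemma 7.1, the duration $\varpi$ of this phase, started from $(u,u')$, satisfies

$$\mathbb Ee^{\kappa\varpi}\le C(\Phi(u)+\Phi(u')). \tag{6.2}$$

*Attempt.* Reset the clock to zero, and use the coupling of Lemma 6.1 until the first time $\tau\ge1$ at which $\Sigma_\tau>\ell_0-\tau$ or $\omega'_\tau\ne\Psi(\omega_\tau)$. If $\tau<\infty$, return to the waiting phase.

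By induction and Lemma 6.1(ii),

$$|u_n-u_n'|\le\delta_0e^{\Sigma_n}\le\delta_2e^{-n}\qquad(n<\tau). \tag{6.3}$$

In particular the lemma is applicable at each step. By Lemma 6.1(i) and Lemma 6.2,

$$\mathbb P(\tau=n)\le\mathbb P(\Sigma_n>\ell_0-n)+C\delta_2e^{-n}\le Ce^{-\kappa n^\beta}.$$

For fixed $n$, $\mathbb P(\Sigma_n>\ell_0-n)\to0$ as $\ell_0\to\infty$, uniformly in $|u_0|\le1$, by (4.5). We can thus fix $\ell_0$ and $\delta_2$ so that $\mathbb P(\tau<\infty)\le1/2$.

Let $\xi$ be the total length of a failed attempt and of the following waiting phase. Use (6.2), the Jensen and Cauchy–Schwarz inequalities, and Proposition 4.1. For small $\kappa_2>0$,

$$\mathbb E\big[\mathbf 1_{\tau<\infty}e^{\kappa_2\xi^\beta}\big]\le C\sum_ne^{\kappa_2n^\beta}\,\mathbb P(\tau=n)^{1/2}\big(\mathbb E\Phi(u_n)+\mathbb E\Phi(u_n')\big)^{1/2}\le C.$$

Since $\mathbb P(\tau<\infty)\le1/2$, Hölder's inequality makes the left side at most $3/4$ after a further decrease of $\kappa_2$. These bounds are uniform in the starting point of the attempt.

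Let $T_*$ be the starting time of the attempt that never ends. It is finite almost surely. Sum over the number of failed attempts, using the subadditivity of $t\mapsto t^\beta$:

$$\mathbb Ee^{\kappa_2T_*^\beta}\le C(\Phi(u_0)+\Phi(u_0'))\sum_{k\ge0}(3/4)^k.$$

On $\{T_*\le n/2\}$, (6.3) gives $|u_n-u_n'|\le e^{-n/2}$. Consequently, if $\sup|G|+\operatorname{Lip}G\le1$,

$$|P_nG(u_0)-P_nG(u_0')|\le C(\Phi(u_0)+\Phi(u_0'))\,e^{-\kappa n^\beta}. \tag{6.4}$$

Integrate (6.4) in $u_0'$ against the law of $u_k$, and use $P_k\Phi\le C\Phi$. This shows that the laws of $u_n$ form a Cauchy sequence for the dual-Lipschitz distance. By (6.4), their limit $\mu$ does not depend on $u_0$. It satisfies $\int\Phi\,d\mu<\infty$, and it is invariant for $P_1$ by the Feller property.

Since $P_nG\to\int G\,d\mu$ pointwise, dominated convergence shows that $P_1$ has no other invariant probability measure. Each $\mu P_s$ is invariant for $P_1$, so it equals $\mu$.

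Integrating (6.4) against $\mu$ proves the estimate of the theorem at integer times. For $t=n+s$ with $0\le s<1$, apply $P_s$ and use $P_s\Phi\le C\Phi$. The assertion on densities follows from Theorem 2.2 and $\mu=\mu P_1$. ∎

## 7 Appendix

### 7.1 An $L^4$ estimate in dimension three

We use the following case of the semiclassical Strichartz estimate of Burq, Gérard and Tzvetkov [BGT]. If $g\in L^2(\mathbb T^2)$ has frequencies $O(\lambda)$, with $\lambda\ge1$, and $|I|=O(1/\lambda)$, then

$$\|e^{is\Delta}g\|_{L^4(I\times\mathbb T^2)}\le C\|g\|_{L^2}. \tag{7.1}$$

The idea of applying Schrödinger estimates in the transverse variables of the ZK equation is taken from Herr and Kinoshita [HK].

**Proposition 7.1.** *Let $d=2$. The classical solutions in the proof of Lemma 3.1 satisfy $\|w\|_{L^4((0,1)\times\mathcal M)}\le C(|w_0|+\|F\|_Y)$.*

**Proof.** Odd reflection identifies functions on $I^\perp$ with functions on $\mathbb T^2$ whose frequencies $k$ have nonzero components. Let $\xi$ be the variable dual to $x$, and put

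$$N=(\xi^2+|k|^2)^{1/2},\qquad\tau=\xi N^2.$$

For fixed $k$, the map $\xi\mapsto\tau$ is a diffeomorphism of $\mathbb R$ with derivative comparable to $N^2$. Moreover $N$ is comparable to $|\tau|^{1/3}+|k|$. Let $U(t)$ be the Fourier multiplier $e^{it\tau}$ on $\mathbb R\times\mathbb T^2$.

*Step 1: free waves.* We show that

$$\sup_x\|\nabla Uf\|_{L^2(\mathbb R_t\times\mathbb T^2)}+\|Uf\|_{L^4(\mathbb R_t\times(0,1)\times\mathbb T^2)}\le C\|f\|_{L^2}. \tag{7.2}$$

The first bound follows from the substitution $\xi\mapsto\tau$ and Plancherel's theorem.

For the second, apply at fixed $x$ the Littlewood–Paley inequality for products of dyadic intervals in $(\tau,k_1,k_2)$. The corresponding pieces of $f$ are orthogonal, and on each of them $N$ is comparable to a constant $\lambda\ge1$. It therefore suffices to bound $T=\mathbf 1_{(0,1)}(x)U(t)\psi(\xi/\lambda,k/\lambda)$ from $L^2$ to $L^4$, uniformly in $\lambda$, for a fixed real $\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$.

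Divide the time axis into intervals $I_j$ of length $C_0\lambda^{-2}$, and let $T_j=\mathbf 1_{I_j}T$. The embedding $\dot H^{1/4}(\mathbb R)\subset L^4(\mathbb R)$ and Minkowski's inequality give

$$\|T_jf\|_{L^4}^2\le C\int|\xi|^{1/2}\big\|e^{-it\xi\Delta_y}\psi\hat f(\xi,\cdot)\big\|^2_{L^4(I_j\times\mathbb T^2)}\,d\xi\le C\|f\|_{L^2}^2.$$

In the last step we set $s=-t\xi$ and used (7.1). It follows that $\sum_{|j-j'|\le1}T_jT_{j'}^*$ is bounded from $L^{4/3}$ to $L^4$.

The rest of $TT^*$ involves the kernel

$$\sum_k\int e^{i(x\xi+y\cdot k+t\tau)}\psi^2\,d\xi$$

only for $|x|\le1$ and $|t|\ge C_0\lambda^{-2}$. If $C_0$ is large, the $\xi$-derivative of the phase is there at least $\kappa|t|\lambda^2$ in modulus. Three integrations by parts bound the kernel by $C\lambda^3(\lambda^3|t|)^{-3}$. This function is bounded in $L^2$ of that region, uniformly in $\lambda$. Young's inequality completes the proof of (7.2).

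*Step 2: the boundary.* Let $c=0$ and $F=0$. Extend $w_0$ by zero in $x$, and put $r=\mathbf 1_{t>0}(w-Uw_0)$. Then $r_t+\Delta r_x=0$ on $\mathbb R\times\mathcal M$. By (3.1) and (7.2), the function $\nabla r$ and the traces of $r_x$ at $x=0$ and $x=1$ are bounded in $L^2$ by $C|w_0|$, over the whole time axis.

The Fourier transform of $r$ in $(t,y)$ solves $\hat r'''-|k|^2\hat r'+i\tau\hat r=0$. Hence

$$\hat r=c_0e^{i\xi x}+c_1e^{\lambda_-x}+c_2e^{\lambda_+(x-1)},\qquad\lambda_\pm=-\tfrac{i\xi}2\pm\sqrt{\tfrac34\xi^2+|k|^2}.$$

Here $|\lambda_\pm|=N$ and $|\operatorname{Re}\lambda_\pm|\ge N/2$. Put

$$\mathsf s=\|\hat r'\|_{L^2(0,1)}+|k|\,\|\hat r\|_{L^2(0,1)}+|\hat r'(0)|+|\hat r'(1)|.$$

Then

$$N|c_0|\le\mathsf s+CN^{1/2}(|c_1|+|c_2|),\qquad N|c_1|\le\mathsf s+N|c_0|+Ne^{-N/2}|c_2|,$$

and the second inequality also holds with $c_1$ and $c_2$ exchanged. For large $N$ we deduce $N\sum_i|c_i|\le C\mathsf s$. For bounded $N$ the same holds by linear independence of the three exponentials and compactness. Therefore

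$$\sum_k\int N^2\big(|c_0|^2+|c_1|^2+|c_2|^2\big)\,d\tau\le C|w_0|^2. \tag{7.3}$$

The part of $r$ that contains $c_0$ is a free wave $Uf$, with $\hat f$ a constant multiple of $c_0\,\partial_\xi\tau$. By (7.3), $\|f\|_{L^2}\le C|w_0|$, so (7.2) applies to it.

For the other two parts, use $\dot H^{1/4}\subset L^4$ in $t$ and $H^{1/2}\subset L^4$ in $y$. These embeddings cost $|\tau|^{1/4}|k|^{1/2}\le N^{5/4}$. The exponentials have norm $O(N^{-1/4})$ in $L^4_x(0,1)$. Minkowski's inequality and (7.3) thus bound both parts in $L^4$ by $C|w_0|$.

We have proved, for $c=0$, that

$$\|e^{-tA}w_0\|_{L^4((0,1)\times\mathcal M)}\le C|w_0|. \tag{7.4}$$

For general $c$, the term $cw_x$ is bounded in $L^1(0,1;H)$ by (3.1), and (7.4) follows from Duhamel's formula.

*Step 3: the source term.* By reflection, (7.4) also holds for the adjoint semigroup. By duality,

$$\Big|\int_{I'}e^{-(t_*-s)A}F(s)\,ds\Big|\le C\|F\|_{Y(I')}$$

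for any interval $I'$ with right endpoint $t_*$.

We now argue as in Christ and Kiselev [CK]. Let $\|F\|_Y=1$. Bisect $(0,1)$ repeatedly so that each interval of generation $j$ carries mass $2^{-j}$ for the measure $\|F(s)\|_{L^{4/3}}^{4/3}\,ds$. The Duhamel integral is the sum, over the left and right halves $I',I''$ of all these intervals, of the terms

$$\mathbf 1_{I''}(t)\,e^{-(t-t_*)A}\int_{I'}e^{-(t_*-s)A}F(s)\,ds.$$

Generation $j$ contributes $2^j$ terms with disjoint supports, each of $L^4$ norm $O(2^{-3j/4})$. Their sum has norm $O(2^{-j/2})$, which is summable in $j$. ∎

### 7.2 Unique continuation for weak solutions

**Proposition 7.2.** *Let $J'\subset(0,1)$ be an open interval. Suppose that $\phi\in L^2(0,1;H^1(J'\times I^\perp))$ vanishes for $y\in\partial I^\perp$ and satisfies, in the sense of distributions,*

$$\phi_t+\Delta\phi_x+p\phi_x+q\phi=0,$$

*where $p\in L^\infty_{\rm loc}(0,1;L^4(J'\times I^\perp))$ and $q\in L^\infty$. If $\phi=0$ on $(0,1)\times J''\times I^\perp$ for some nonempty open interval $J''\subset J'$, then $\phi=0$.*

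**Proof.** By density, the equation may be tested with $\varphi(t,x)e_k(y)$, for $\varphi\in C_c^\infty$. It therefore persists when $\phi$ is extended oddly, and $p,q$ evenly, to $y\in\mathbb T^d$. The class of equations is invariant under $(t,x)\mapsto(1-t,1-x)$, so it suffices to show that $\phi$ vanishes to the left of $J''$. Translate in $x$ so that $J'\subset(1,2)$.

Fix $t_0\in(0,1)$, a point $x_0\in J'$ to the left of $J''$, and a point $x_*\in J''$. Choose $\chi\in C_c^\infty((0,1)\times J')$ equal to $1$ near $\{|t-t_0|\le\tau_0,\ x_0\le x\le x_*\}$, for some $\tau_0>0$, and vanishing to the right of $J''$. Put

$$\psi=\frac{x^2}2-\frac{2(t-t_0)^2}{\tau_0^2},\qquad P=\partial_t+\Delta\partial_x,\qquad\|g\|_\lambda=\|e^{\lambda\psi}g\|_{L^2}.$$

The function $f=\chi\phi$ satisfies

$$Pf=-pf_x-qf+F_0+\operatorname{div}F_1,$$

where $F_0,F_1\in L^2$ are supported in $\{\psi\le x_0^2/2\}$. Write

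$$N_0=\|f\|_\lambda,\qquad N_1=\|\nabla f\|_\lambda,\qquad\mathcal F=\|F_0\|_\lambda+\|F_1\|_\lambda\le Ce^{\lambda x_0^2/2}.$$

Throughout, $\lambda$ is large.

*Step 1: a Carleman estimate.* For smooth $g$ with compact support in $(0,1)\times(1,2)\times\mathbb T^d$,

$$\lambda^2\|g\|_\lambda\le\|Pg\|_\lambda. \tag{7.5}$$

To prove this, let $L=\partial_x+\lambda x$, so that $[L,L^*]=2\lambda$. Conjugate $P$ by $e^{\lambda\psi}$. Apart from multiplication by $-\lambda\psi_t=O(\lambda)$, the Fourier transform in $(t,y)$ turns the conjugated operator into $\Pi(L^*)$, where $\Pi(Z)=i\tau-Z^3+|k|^2Z$.

Commuting the powers of $L$ past those of $L^*$ gives Treves' identity [Tr]:

$$\|\Pi(L^*)h\|^2_{L^2}=\sum_{j=0}^3\frac{(2\lambda)^j}{j!}\|\bar\Pi^{(j)}(L)h\|_{L^2}^2\ge72\lambda^2\|Lh\|_{L^2}^2.$$

If $h$ is supported in $x\ge1$, then $\operatorname{Re}(Lh,h)\ge\lambda\|h\|_{L^2}^2$. Hence $\|\Pi(L^*)h\|_{L^2}\ge8\lambda^2\|h\|_{L^2}$. The term $O(\lambda)$ is absorbed, and (7.5) follows.

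*Step 2: the gradient.* Let $\rho=e^{2\lambda\psi}$. Since $f\in L^2_tH^1$ has compact support and $Pf\in L^2_tH^{-1}$, mollification justifies the identity

$$\int\rho_x(3f_x^2+|\nabla_yf|^2)=\int(\rho_t+\rho_{xxx})f^2+2\langle Pf,\rho f\rangle.$$

We have $\rho_x\ge2\lambda\rho$. Using $H^1\subset L^4$ for the term that contains $p$, we find

$$\lambda N_1^2\le C\lambda^3N_0^2+C(N_1+N_0+\mathcal F)(N_1+\lambda N_0).$$

Therefore

$$N_1\le C(\lambda N_0+\mathcal F). \tag{7.6}$$

*Step 3: mollification at the scale of the weight.* Let $f^\sharp$ be a mollification of $f$ in $(x,y)$ at scale $\epsilon/\lambda$, where $\epsilon\le1$. At this scale $e^{\lambda\psi}$ varies by a bounded factor. So

$$\|f-f^\sharp\|_\lambda\le C\epsilon\lambda^{-1}N_1,$$

with $C$ independent of $\epsilon$.

Mollification commutes with $P$. It maps $L^{4/3}$ to $L^2$ with norm at most $C_\epsilon\lambda^{3/4}$, because $d+1\le3$. Hence

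$$\|Pf^\sharp\|_\lambda\le C_\epsilon\big(\lambda^{3/4}N_1+N_0+\lambda\mathcal F\big).$$

Estimate (7.5) applies to $f^\sharp$ after a further mollification in time. Combining these bounds with (7.6), we get

$$N_0\le\big(C\epsilon+C_\epsilon\lambda^{-1/4}\big)N_0+C_\epsilon\mathcal F.$$

Fix $\epsilon$ small and let $\lambda\to\infty$. Then $\|f\|_\lambda\le Ce^{\lambda x_0^2/2}$, so $f=0$ where $\psi>x_0^2/2$. This open set contains $\{t_0\}\times(x_0,x_*]\times\mathbb T^d$. Since $t_0$ and $x_0$ are arbitrary, the proof is complete. ∎

### 7.3 Hitting times

The following fact is standard.

**Lemma 7.1.** *Let $P$ be a Markov kernel, and let $U\ge1$ satisfy $PU\le\gamma U+C_0$ with $\gamma<1$. Put $R_0=2C_0/(1-\gamma)^2$. Suppose that, for some set $O$ and some integer $n_0\ge1$, we have $P^{n_0}(\cdot,O)\ge p>0$ on $\{U\le R_0\}$. Then the first time $\tau_O\ge1$ at which the chain is in $O$ satisfies $\mathbb E_\xi e^{\kappa\tau_O}\le CU(\xi)$.*

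**Proof.** Put $C'=C_0/(1-\gamma)$ and $L=2C'/p$, and define $\tilde Pg=P^{n_0}(\mathbf 1_{O^c}g)$. Since $P^{n_0}U\le\gamma U+C'$,

$$\tilde P(U+L)\le\begin{cases}\gamma U+(1-p/2)L&\text{if }U\le R_0,\\ \frac{1+\gamma}2U+L&\text{if }U>R_0.\end{cases}$$

In both cases $\tilde P(U+L)\le\gamma'(U+L)$ for a fixed $\gamma'<1$. Thus $\mathbb P_\xi(\tau_O>kn_0)\le(\gamma')^k(U(\xi)+L)$. ∎
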